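# Exact solution and quantization of the Husain–Mehmood model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Husain–Mehmood model was proposed as a generally covariant gauge theory with nine local degrees of freedom and only a Gauss constraint. We show that no theory of a connection and tensor matter has local degrees of freedom if all its diffeomorphisms act as internal gauge transformations. We then solve the model for nondegenerate triads, and find that it has one local degree of freedom. Its complete solutions are classified by the pointed three-geometries whose exponential map is a volume-preserving diffeomorphism. For data that are Euclidean near infinity, we obtain the reduced phase space, a complete algebra of observables, and an exact irreducible quantization on a separable Hilbert space.

## I. Introduction

Few generally covariant field theories can be followed all the way from the action to a physical Hilbert space that carries a complete set of observables. The standard examples, BF theory [1] and 2+1 gravity [2], have no local degrees of freedom. The Husain–Kuchař (HK) model [3] has three per point and no Hamiltonian constraint, but its spatial diffeomorphisms must still be factored out.

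Husain and Mehmood (HM) [4] replaced the HK triad by the covariant derivative of an adjoint scalar. They argued that only a Gauss law survives, that there are nine local degrees of freedom, and that nearly every three-metric is a solution. Barbero, Díaz, Margalef-Bentabol and Villaseñor [5] reexamined the model. They noted that the field equations do not force the curvature to be parallel to the scalar, as was assumed in [4]. By solving the linear equations for the Hamiltonian vector fields, they also showed that spatial diffeomorphisms are among the gauge transformations. They explicitly set aside the existence and uniqueness of solutions.

Here we integrate the field equations and quantize the result. We obtain the following.

1. A no-go result, for any finite-dimensional gauge group, for the mechanism proposed in [4].
2. The general nondegenerate local solution, in closed form.
3. A global existence and uniqueness result that classifies all solutions with complete spatial metrics.
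4. The reduced phase space, on which a complete set of observables forms an $\mathfrak{sl}(2,\mathbb R)$ current algebra.
5. An irreducible quantization of this algebra, with an exact coherent state for each classical solution.

To our knowledge these results are new. They use an Abelian gauge symmetry of the action, which we give in finite form. Its infinitesimal version necessarily solves the linear equations of [5], so we claim no priority for that null direction or for the bare count of constraints. The representation used in item 5 is a known continuous tensor product [6–9]. What is new there is that it quantizes this theory, with a measure fixed by the action.

Section II sets up the model, and Section III treats the missing constraints. Sections IV, V and VI give the solutions, the observables and the quantum theory. Section VII states what remains open, and an appendix completes the Dirac analysis.

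## II. Action and canonical theory

All classical fields are smooth. We identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$ and leave wedge products implicit in dot and cross products. For a connection $A$ and a scalar $\phi$ on a four-manifold $M$, set

$$
F=dA+\tfrac12A\times A,\qquad e=D\phi=d\phi+A\times\phi,
$$

$$
T=De=F\times\phi,\qquad P=\phi\times T,\qquad \rho=|\phi|,\qquad s=\tfrac12\rho^2 .
$$

Note that $ds=\phi\cdot e$. The HM Lagrangian is

$$
L=\tfrac12(e\times e)\cdot F=-\tfrac12\,T\cdot T+\tfrac12\,d(e\cdot T),\tag{1}
$$

where the second form is the Nieh–Yan identity [10]. Another positive normalization would only rescale $\hbar$ below. Since

$$
\delta\left(-\tfrac12T\cdot T\right)=-\delta A\cdot DP-\delta\phi\cdot(T\times F)-d(\delta A\cdot P),
$$

the field equations are [5]

$$
DP=0,\qquad T\times F=0.\tag{2}
$$

On a slice $\Sigma$, the momenta conjugate to $\phi$ and $A$ obey the primary constraints

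$$
p=e\times F,\qquad E=\tfrac12\,e\times e.\tag{3}
$$

Once these are imposed, the Gauss law is the pullback of $DP=0$ to $\Sigma$. Varying $e\cdot T$ gives

$$
\delta\phi\cdot p+\delta A\cdot E=-\delta A\cdot P+\tfrac12\delta(e\cdot T)-d\left(\delta\phi\cdot T-\tfrac12e\cdot\delta e\right).
$$

Hence, when $\delta\phi$ and $\delta e$ have compact support, the canonical two-form is $\Omega=\delta\Theta$ with

$$
\Theta=-\int_\Sigma\delta A\cdot P.\tag{4}
$$

We call a configuration *nondegenerate* where $e$ has rank three. On a slice where $e$ has rank three, $q=e^i\otimes e^i$ is a Riemannian metric. We orient such a slice by $e^1\wedge e^2\wedge e^3$.

Where $\phi\neq0$ we may use the local gauge $\phi=(0,0,\rho)$, which we call adapted. In it we define

$$
w=A^2-iA^1,\qquad a=A^3,\qquad b=sa,\qquad \omega=\tfrac i2\,w\wedge\bar w .
$$

The residual rotations are $w\to e^{i\chi}w$, $a\to a-d\chi$. With $\nabla w=dw+ia\wedge w$ we have $T^3=P^3=0$ and

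$$
e^1+ie^2=\rho w,\quad e^3=d\rho,\quad T^1+iT^2=\rho\nabla w,\quad P^1+iP^2=2is\nabla w .\tag{5}
$$

It follows that

$$
(DP)^1+i(DP)^2=2i\,(ds\wedge dw+i\,db\wedge w),\qquad (DP)^3=-2s\,d\omega,\tag{6}
$$

$$
-\tfrac12T\cdot T=-s\,dw\wedge d\bar w+2\,b\wedge d\omega.\tag{7}
$$

We also have $\phi\times(T\times F)=-D(DP)$ and $\phi\cdot(T\times F)=T\cdot T$. So where $\phi\ne0$, eqs. (2) are equivalent to

$$
d\omega=0,\qquad ds\wedge dw+i\,db\wedge w=0,\qquad dw\wedge d\bar w=0.\tag{8}
$$

Equations (7) and (8) exhibit the Abelian gauge symmetry $b\to b+d\lambda$. With $\lambda=\frac12\rho^5f$ it takes the polynomial form

$$
A\to A+\left(\rho^2\,df+5f\,ds\right)\phi,\qquad \phi\to\phi,\tag{9}
$$

for an arbitrary smooth function $f$. By (6) and (7), this finite transformation changes $-\frac12T\cdot T$ by $-d(f\rho^2\,\phi\cdot DP)$. That is a polynomial identity in the fields and their derivatives, so it holds at the zeros of $\phi$ as well. The transformation changes $A$ while fixing $e$, which no $SU(2)$ transformation of a nondegenerate configuration can do.

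From now on, "gauge" refers to diffeomorphisms, $SU(2)$ transformations and (9).

## III. The missing constraints

The generator of the gauge-covariant flow along a spatial vector field $v$ is $\int_\Sigma(\iota_ve\cdot p+\iota_vF\cdot E)$. When (3) holds, its integrand is the contraction with $v$ of the four-form $\frac12(e\times e)\cdot F$, which vanishes on $\Sigma$. The diffeomorphism constraint is therefore a combination of the primary constraints, in agreement with [5].

One might hope that another action realizes the mechanism of [4], in which every diffeomorphism acts on shell as an internal transformation. The following sharp form of the hole argument rules this out.

*Let $A$ be a connection for a finite-dimensional Lie group $G$, on a manifold of dimension at least two. Let $\psi$ be a collection of tensor fields valued in finite-dimensional representations of $G$. Suppose that every compactly supported vector field acts on $(A,\psi)$ as some infinitesimal $G$-gauge transformation. Then $F=0$, and in a local gauge with $A=0$ the components of $\psi$ are constant.*

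To see this, recall that $\mathcal L_vA=\iota_vF+D(\iota_vA)$. The hypothesis thus gives $\iota_vF=D\Lambda_v$ for some $\Lambda_v$. Take coordinates $y$ centered at any point, and let $F_0$ be the constant form that equals $F$ there. Let $V_k$ be the space of homogeneous polynomial vector fields of degree $k$, multiplied by a fixed cutoff that equals one near $y=0$. We may choose $\Lambda_v$ to be linear in $v\in V_k$.

On a subspace of codimension at most $\dim G$ we have $\Lambda_v(0)=0$. For such $v$, the Taylor expansion of

$$
d\Lambda_v=\iota_vF-[A,\Lambda_v]
$$

shows order by order that $\Lambda_v=O(|y|^{k+1})$. The terms of degree $k$ then say that $\iota_vF_0$ is exact. So the map $v\mapsto d\iota_vF_0$ has rank at most $\dim G$ on $V_k$.

Suppose that $(F_0)_{12}\neq0$. For $v=v^1(y^1,y^2)\,\partial_1$, the $12$ component of $d\iota_vF_0$ is $(\partial_1v^1)(F_0)_{12}$, so the rank is at least $k$. This is a contradiction for $k>\dim G$. Hence $F=0$.

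In a gauge with $A=0$ on a ball, each $\Lambda_v$ is constant, so the fields $\mathcal L_v\psi$ span a finite-dimensional space. If $\partial_\mu\psi\ne0$ on an open set, cutting off $\partial_\mu$ in disjoint small balls would give infinitely many independent ones. Thus $\partial_\mu\psi=0$, as claimed.

A theory in which all solutions satisfy this hypothesis has only finitely many local parameters. In the HM model the hypothesis forces $e=0$.

## IV. Classical solutions

### A. The general local solution

*Near a nondegenerate point with $\phi\neq0$, every solution has coordinates $(t,s,x^1,x^2)$ and an adapted gauge in which*

$$
w=w_A(s,x)\,dx^A,\qquad \omega=dx^1\wedge dx^2,\qquad a=\frac1s\left(\int_{s_0}^s\Gamma\,ds'+b_0+d\lambda\right).\tag{10}
$$

*Here $\Gamma=\Gamma_A(s,x)dx^A$ is the spin connection of the dyad $w$ at fixed $s$, $b_0$ is a one-form in the variables $x$ alone, and $\lambda$ is any function. Conversely, every such configuration is a solution.*

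Nondegeneracy means that $ds\wedge\omega\neq0$. Since $\omega$ is closed and of rank two, Darboux's theorem gives $\omega=dx^1\wedge dx^2$, and $w$ is then a combination of the $dx^A$. Complete $(s,x^1,x^2)$ to a chart with a function $t$. Any variation of $w$ that preserves $\omega$ has the form

$$
\delta w=i\chi w+\sigma\bar w,\qquad \chi\ \text{real}.\tag{11}
$$

In particular this applies to $\dot w=\partial_tw$. Contracting the second equation of (8) with $\partial_t$ gives

$$
ds\wedge\dot w=i\,(\iota_{\partial_t}db)\wedge w.\tag{12}
$$

Wedging with $w$ shows that $\sigma=0$, and a residual rotation then makes $\dot w=0$. A real one-form whose product with $w$ vanishes is zero, so (12) gives $\iota_{\partial_t}db=0$.

Let $d_2$ be the exterior derivative in the variables $x$. The real one-form $\Gamma$ is defined by $d_2w+i\Gamma\wedge w=0$. The second equation of (8) now reads $(db-ds\wedge\Gamma)\wedge w=0$, or equivalently

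$$
\iota_{\partial_s}db=\Gamma .
$$

So the exterior derivative of $b-\int_{s_0}^s\Gamma\,ds'$ is annihilated by $\partial_t$ and $\partial_s$. It is therefore a two-form in $x$ alone, which gives (10).

Conversely, (10) satisfies the first two equations of (8) by the same calculation. The third holds because $dw\wedge d\bar w$ is a four-form in three variables. This proves the statement. With $t$ omitted, the same argument solves the Gauss law on a slice.

The metric of the solution is

$$
q=d\rho^2+\rho^2g_{AB}(\rho,x)\,dx^Adx^B,\qquad \det g=1,\tag{13}
$$

where $g=w\bar w$ is otherwise arbitrary. The only coordinate freedom that still acts on $g$ consists of area-preserving maps of $x$ that do not depend on $s$ or $t$. Up to functions of two variables, the free data are therefore two functions of three variables. This is one local degree of freedom.

All dependence on $t$ sits in $\lambda$. The absence of a Hamiltonian constraint is thus real, but it is explained by the Abelian symmetry together with $SU(2)$, and not by $SU(2)$ alone.

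On a slice, $\omega=\rho^{-2}*d\rho$. Hence a three-metric occurs locally if and only if it admits a positive function $\rho$ with

$$
|\operatorname{grad}\rho|=1,\qquad \Delta\rho=2/\rho.\tag{14}
$$

Indeed, (14) is exactly the condition for Gaussian coordinates based on $\rho$ to bring the metric to the form (13).

### B. Complete solutions

We call data on a connected slice *complete* if they are nondegenerate everywhere and $q$ is complete. A solution on $\mathbb R\times\Sigma$ is complete if every slice is. Let $\mathcal Q$ be the set of smooth Riemannian metrics on $\mathbb R^3$ with

$$
q_{ab}x^b=\delta_{ab}x^b,\qquad \det q=1.\tag{15}
$$

The first condition says that $x$ is a global normal coordinate system, so these metrics are complete. The second says that the exponential map at the origin preserves volume. The set is explicit: $q=\exp H$, where $H$ is any smooth symmetric traceless matrix field with $Hx=0$.

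Our main classical result is the following.

*Complete data exist only for $\Sigma\cong\mathbb R^3$, and $\phi$ then has exactly one zero. Taking $q$ in oriented normal coordinates at that zero gives a bijection from complete solutions of the Gauss law, modulo gauge, onto $\mathcal Q/SO(3)$. Every complete spacetime solution is gauge equivalent to the time-independent extension of its initial data.*

**Topology.** At a zero of $\phi$ the Hessian of $s$ equals $q$, so each zero is a nondegenerate minimum. Elsewhere $|\operatorname{grad}\rho|=1$, so the gradient lines of $\rho$ are unit-speed geodesics. By completeness, the descending line from any point $y$ reaches a zero after length $\rho(y)$. The basins of the zeros are open and disjoint, and they cover $\Sigma$. Hence there is exactly one zero, which we call $o$.

Since $\rho$ is 1-Lipschitz, it follows that $\rho$ is the distance from $o$. Every geodesic from $o$ is then a gradient line near $o$. It remains one forever, because ascending gradient lines continue indefinitely as geodesics. So all these geodesics minimize, $o$ has no cut points, and $\exp_o$ is a diffeomorphism.

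In normal coordinates $\Delta\rho=2/\rho+\partial_\rho\log\sqrt{\det q}$. The component $\phi\cdot DP=0$ of the Gauss law is therefore equivalent to $\det q=1$. Thus $q\in\mathcal Q$, and its class modulo $SO(3)$ is gauge invariant.

**A division lemma.** It remains to construct the connection and to show that it is unique. The delicate point is smoothness at $o$, where the adapted gauge fails. Let $X=x^a\partial_a$, $s=|x|^2/2$ and $h_r(x)=rx$. On forms of degree $k$ with $k+c>0$, the operator

$$
R_c=\int_0^1dr\;r^{c-1}h_r^*
$$

inverts $\mathcal L_X+c$. It commutes with $d$ and $\iota_X$, and it preserves smoothness, including smoothness in parameters.

If a form $\tau$ of positive degree satisfies $\iota_X\tau=0$, then $\tau=R_0\mathcal L_X\tau=\iota_XR_0\,d\tau$. Taking Euclidean duals gives a case of de Rham's division lemma [11]: a one- or two-form whose product with $ds$ vanishes is the product of $ds$ with a smooth form. In vector language, $x\cdot V=0$ implies $V=W\times x$ with $W$ smooth, and $x\times V=0$ implies that $V$ is a smooth multiple of $x$.

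**Existence.** Given $q\in\mathcal Q$, put $\phi=x$ and $e=\sqrt q\,dx$. Then $\iota_Xe=\phi$ and $x\cdot(e-dx)=0$. The lemma provides a smooth $A^{(0)}$ with $A^{(0)}\times x=e-dx$, that is, with $D\phi=e$. By the lemma again, the connections with this property are exactly

$$
A=A^{(0)}+\alpha\,\phi,
$$

where $\alpha$ is a smooth one-form.

Since $e$ is a coframe, the three-form $DP$ computed from $A^{(0)}$ equals $\kappa\wedge e$ for a unique smooth two-form $\kappa$. Because $\det q=1$, we have $\kappa\wedge ds=\phi\cdot DP=0$. Hence $\kappa=ds\wedge\nu$ with $\nu$ smooth.

Adding $\alpha\phi$ shifts $b$ by $\rho^3\alpha/2$. By (6), the Gauss law away from the origin becomes

$$
\left[\rho\,\kappa-d(\rho^3\alpha)\right]\wedge w=0 .
$$

The two-form in brackets is real, and $X$ spans the kernel of $w$. So this is equivalent to

$$
\iota_X\left[ds\wedge(\nu-3\alpha)-\rho^2d\alpha\right]=0.\tag{16}
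$$

Now take the smooth one-form

$$
\alpha=\tfrac13\left(\nu-\iota_XR_3\,d\nu\right).
$$

It satisfies $d\alpha=R_3\,d\nu$, so that $\nu-3\alpha=\iota_Xd\alpha$. Since $\iota_Xds=\rho^2$, eq. (16) holds. At the origin the Gauss law holds by continuity.

**Uniqueness.** Consider two solutions with the same $q\in\mathcal Q$ and the same orientation. Their triads differ by a map $\mathbb R^3\to SO(3)$, which lifts to $SU(2)$. After this rotation they have the same $e$, and hence the same $\phi=\iota_Xe$. Their connections then differ by $\alpha\phi$, with $\alpha$ smooth and $\iota_Xd(\rho^3\alpha)=0$. Written out, this is

$$
\rho^2\,(\iota_Xd\alpha+3\alpha)=3(\iota_X\alpha)\,ds .
$$

By the lemma, $\iota_Xd\alpha+3\alpha=3f_0\,ds$ for a smooth function $f_0$, and therefore $\iota_X\alpha=\rho^2f_0$. Put

$$
f=R_5f_0,\qquad \beta=\rho^3\alpha-d(\rho^5f).
$$

Then $\iota_X\beta=0$ and $\iota_Xd\beta=0$, so $h_r^*\beta=\beta$ for all $r>0$. Letting $r\to0$ gives $\beta=0$. Hence $\alpha=\rho^2df+5f\,ds$, which is the transformation (9).

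**Evolution.** The time-independent extension of Gauss-law data, with $A_t=0$, solves (2). Conversely, consider any complete solution. By the implicit function theorem, the zero of $\phi$ traces a smooth curve. Normal coordinates on the slices then give a global chart $(t,x)$ in which $s=|x|^2/2$.

Let $u$ be the vector field with $\iota_ue=0$ and $u(t)=1$. It preserves $s$, whose level sets in each slice are compact, so its flow is complete. By (10) and continuity, it also preserves $e^i\otimes e^i$. In comoving coordinates we therefore have $u=\partial_t$, and the same $q\in\mathcal Q$ on every slice.

The uniqueness argument depends smoothly on the parameter $t$. It lets us make $\phi=x$, $e$ and the spatial connection time independent. The condition $\iota_ue=0$ then gives $A_t=\alpha_t\phi$ with $\alpha_t$ smooth. Equation (12) says that $\rho^3\alpha_t$ is spatially constant. It vanishes at the origin, so $A_t=0$. This completes the proof.

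The first step used no field equation until its last paragraph. It shows that on a closed $\Sigma$, the setting of [4, 5], the triad must degenerate somewhere even off shell.

### C. Excluded geometries

The conditions (14) are very restrictive, even locally.

*Suppose that an open subset of a complete, connected, real-analytic Riemannian three-manifold carries nondegenerate Gauss-law data that induce its metric. Then the manifold has a point $o$ for which $\exp_o$ has unit Jacobian everywhere. In particular, the curvature vanishes at $o$.*

To show this, take a small connected piece of a level surface $\rho=\rho_0>0$, and extend its normal geodesics to all real values of the parameter $\rho$. Along each of them, let $Y(\rho)$ be the $2\times2$ Jacobi matrix of this family in a parallel frame, with $Y(\rho_0)=1$. By (14), $\det Y=(\rho/\rho_0)^2$ near $\rho_0$. By analyticity this holds for all $\rho$.

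The matrix $Y^TY'$ is symmetric at $\rho_0$, and hence everywhere by the Jacobi equation. So $Y'(0)$ maps $\ker Y(0)$ injectively into the orthogonal complement of the image of $Y(0)$. The order of the zero of $\det Y$ therefore equals $\dim\ker Y(0)$. It follows that $Y(0)=0$ and that $Y'(0)$ is invertible.

The geodesics thus meet at a single point $o$, where they fill an open cone of directions. On this cone the Jacobian of $\exp_o$ is $\det Y/(\rho^2\det Y'(0))=1$, and by analyticity it equals one everywhere. Its expansion $1-\frac16R_{ab}x^ax^b+\cdots$ gives $R_{ab}(o)=0$. In three dimensions the whole curvature tensor then vanishes at $o$.

Consequently no open piece of the round sphere, of hyperbolic space, or of the static Schwarzschild slice of positive mass is a solution. The last of these extends to the Einstein–Rosen bridge, which is complete, analytic and nowhere flat. The Schwarzschild example of [4] sets $E=0$, which is incompatible with (3).

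## V. Observables

A symplectic structure on $\mathbb R^3$ requires boundary conditions. Let $\mathcal C$ be the set of nondegenerate solutions of the Gauss law on $\mathbb R^3$ with

$$
\phi=x,\qquad e=dx\qquad\text{outside a compact set}.\tag{17}
$$

These data are complete, but $x$ need not be a normal coordinate system for them. Variations are taken along smooth families with a common compact set. We factor out the transformations (9), together with the diffeomorphisms and rotations that act trivially outside a compact set.

Each geodesic from $o$ is a gradient line of $\rho$, so it eventually becomes a Euclidean radial ray in some direction $n\in S^2$. Let $\xi(n)$ be its initial unit vector. The map $\xi$ is a diffeomorphism of spheres. With $\Psi(\rho,n)=\exp_o(\rho\,\xi(n))$ we have

$$
\Psi^*q=d\rho^2+\rho^2g(\rho,n).\tag{18}
$$

The two-metric $g$ is smooth on $[0,\infty)\times S^2$, and it equals the standard round metric for large $\rho$. Its area form does not depend on $\rho$, so it is the round area form $\omega_0$ everywhere.

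Let $m$ be an oriented complex dyad for the round metric. Then $g=w\bar w$ with

$$
w=\frac{m+\bar z\,\bar m}{\sqrt{1-|z|^2}},\qquad |z|<1,\tag{19}
$$

for a unique complex field $z(\rho,n)$. We now establish the following.

*The field $z$ is gauge invariant and separates the gauge orbits in $\mathcal C$. It can be varied freely on compact subsets of $\rho>0$. The reduced symplectic form is*

$$
\Omega=\int d\mu\;\varpi(\delta_1z,\delta_2z),\qquad \varpi=\frac{2i\,d\bar z\wedge dz}{(1-|z|^2)^2},\qquad d\mu=\rho\,d\rho\wedge\omega_0 .\tag{20}
$$

Gauge invariance is clear from the construction. Suppose that two data have the same $g$. Evaluating at $\rho=0$ shows that $\xi'\circ\xi^{-1}$ is an isometry of unit spheres, so it is the restriction of a linear map. Then $\Psi'\circ\Psi^{-1}$ is an isometry that is smooth at $o$ and equals the identity outside a compact set. The uniqueness argument of Sec. IV B supplies the remaining rotation, which is trivial outside a compact set, and a transformation (9).

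Next, change $g$ on a compact subset of $\rho>0$, keeping its area form. In the normal coordinates of the original data this gives another element of $\mathcal Q$. By the existence argument it is realized by a solution, and a rotation makes its triad agree with the original one outside a compact set. So it is realized in $\mathcal C$.

To compute $\Omega$, pull the fields back by $\Psi$. Rotate the triad into $n\,d\rho+\rho\sqrt g\,dn$, where the square root is taken relative to the round metric. In a local adapted gauge this is the dyad (19). These transformations can be singular at $o$, so we must check that they preserve (4).

The variations $\bar\delta$ of the transformed fields, carried back to $\Sigma\setminus\{o\}$, are

$$
\bar\delta A=\delta A+\iota_vF+D\Lambda,\qquad 0=\bar\delta\phi=\delta\phi+\iota_ve+\phi\times\Lambda,
$$

for some $\Lambda$. Here $v=\delta\Psi\circ\Psi^{-1}$ is bounded and vanishes outside a compact set. On $\Sigma$ we have

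$$
\iota_vF\cdot P=\tfrac12\iota_v(T\cdot T)=0,\qquad D\Lambda\cdot P=d(\Lambda\cdot P),\qquad \Lambda\cdot P=(\delta\phi+\iota_ve)\cdot T .
$$

The last form is bounded and vanishes outside a compact set, so its flux through small spheres around $o$ tends to zero. We may therefore evaluate (4) on the transformed fields. Using (5) and $\delta\omega=0$, we find

$$
\Theta=-2\int\left[s\operatorname{Re}(\delta\bar w\wedge dw)+b\wedge\delta\omega\right]=-2\int s\,ds\wedge\operatorname{Re}(\partial_sw\wedge\delta\bar w).
$$

For the dyad (19), the coefficient in (11) is $\sigma=\delta\bar z/(1-|z|^2)$. Hence

$$
\operatorname{Re}(\delta_1w\wedge\delta_2\bar w)=2\operatorname{Im}(\bar\sigma_1\sigma_2)\,\omega_0=\tfrac12\varpi(\delta_1z,\delta_2z)\,\omega_0,
$$

and so

$$
\Theta=-\int d\mu\;s\,\varpi(\partial_sz,\delta z).
$$

Since $\varpi$ is closed, $\delta\Theta=-\int d\mu\,s\,\partial_s[\varpi(\delta_1z,\delta_2z)]$. We have $d\mu=ds\wedge\omega_0$, so an integration by parts in $s$ gives (20), with no boundary terms. This form is weakly nondegenerate, because $z$ can be varied freely in any small region.

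The reduced phase space thus consists of one hyperbolic plane per point, subject only to regularity at $o$ and to (17). At each radius, (20) is a multiple of the Fujiki–Donaldson form on metrics with a fixed area form [12].

Write $y=(\rho,n)$, and let $\delta_\mu$ be the delta function for the measure $\mu$. The Poisson bracket is

$$
\{z(y),\bar z(y')\}=-\tfrac i2(1-|z|^2)^2\,\delta_\mu(y,y').
$$

The metric is $g=k_0\,m\bar m+\operatorname{Re}(k\,m^2)$, with components

$$
k_0=\frac{1+|z|^2}{1-|z|^2},\qquad k=\frac{2z}{1-|z|^2},\qquad k_0^2-|k|^2=1 .
$$

These close into an $\mathfrak{su}(1,1)\cong\mathfrak{sl}(2,\mathbb R)$ current algebra:

$$
\{k(y),k_0(y')\}=-ik\,\delta_\mu(y,y'),\qquad \{k(y),\bar k(y')\}=-2ik_0\,\delta_\mu(y,y').
$$

For a symmetric test tensor $N^{AB}$ we define

$$
g[N]=\tfrac12\int d\mu\,N^{AB}g_{AB}=\int d\mu\left[N_0k_0+\operatorname{Re}(\bar N_1k)\right],\qquad
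\mathsf N=-\frac i2\begin{pmatrix}N_0&N_1\\-\bar N_1&-N_0\end{pmatrix}.
$$

Here $N_0$ is real, and $\det N=N_0^2-|N_1|^2$ in the round frame. The brackets become

$$
\{g[N],g[N']\}=g[N''],\qquad \mathsf N''=[\mathsf N,\mathsf N'].\tag{21}
$$

The $g[N]$ are a complete set of Dirac observables, and they form a Lie algebra.

## VI. Quantum theory

We quantize the reduced phase space, with the following result.

*The algebra (21) is represented irreducibly, and without anomaly, by self-adjoint operators $\hat g[N]$ on a separable Hilbert space. Each classical solution $z$ has a normalized state $|z\rangle$ in which*

$$
\langle\hat g[N]\rangle=g[N](z),\qquad \operatorname{Var}\hat g[N]=\frac\hbar2\int d\mu\left[\left(\tfrac12N^{AB}g_{AB}\right)^2-\det N\right].\tag{22}
$$

The construction is the continuous tensor product of Araki [6] and of Vershik, Gelfand and Graev [7]; see also [8]. Klauder [9] uses overlaps of the same type for the kinematics of affine quantum gravity, where they contain a freely chosen density. Here the states are physical, and the density is fixed by (20). We give the details so that the normalization can be checked.

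### A. Coherent states

Let $\mathcal Z$ be the set of measurable fields $z$ that have $\sup|z|<1$ and vanish for large $\rho$. It contains the reduced phase space. To each $z\in\mathcal Z$ assign the vector

$$
c(z)=\left(\sqrt{2/(l\hbar)}\;z^l\right)_{l\ge1}\in L^2(\mu)\otimes\ell^2 .
$$

Let $|z\rangle$ be the normalized exponential vector of $c(z)$ in the bosonic Fock space, and let $\mathcal H$ be the closed span of these vectors. This space is separable, and

$$
\langle z|z'\rangle=\exp\frac1\hbar\int d\mu\left[\log(1-|z|^2)+\log(1-|z'|^2)-2\log(1-\bar zz')\right].\tag{23}
$$

By dominated convergence, the states of smooth classical solutions already span a dense subspace.

Let $\mathcal G$ be the group of measurable maps $\gamma$ into the universal cover of $SU(1,1)$ that have relatively compact range and are trivial for large $\rho$. If $\gamma$ projects to the matrix with rows $(\gamma_1,\gamma_2)$ and $(\bar\gamma_2,\bar\gamma_1)$, it acts pointwise by

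$$
\gamma z=\frac{\gamma_1z+\gamma_2}{j(\gamma,z)},\qquad j(\gamma,z)=\bar\gamma_2z+\bar\gamma_1 .
$$

On the cover, $\log j$ has a unique continuous branch that vanishes at the identity, and this branch is an additive cocycle. Define

$$
U(\gamma)|z\rangle=\exp\left(-\frac{2i}\hbar\int d\mu\,\operatorname{Im}\log j(\gamma,z)\right)|\gamma z\rangle .\tag{24}
$$

The identity

$$
\log(1-\overline{\gamma z}\,\gamma z')=\log(1-\bar zz')-\overline{\log j(\gamma,z)}-\log j(\gamma,z')
$$

shows that (24) preserves (23). By the cocycle property, $U$ is a unitary representation of $\mathcal G$ on $\mathcal H$.

### B. Metric operators

For bounded measurable $N$ that vanish at large $\rho$, we define $\hat g[N]$ by

$$
U(e^{t\mathsf N})=e^{-it\hat g[N]/\hbar}.
$$

For fields supported in a fixed bounded region, $z\mapsto c(z)$ is analytic in the sup norm. Hence $U(e^{t_1\mathsf N_1})\cdots U(e^{t_r\mathsf N_r})|z\rangle$ is smooth in all its parameters. The span of the coherent states is dense and invariant, so each $\hat g[N]$ is essentially self-adjoint on it [13]. Differentiating the group law on this span gives

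$$
[\hat g[N],\hat g[N']]=i\hbar\,\hat g[N''],
$$

with $N''$ as in (21).

To obtain (22), we start at $z=0$. There (23) and (24) give

$$
\langle0|U(e^{t\mathsf N})|0\rangle=\exp\left(-\frac2\hbar\int d\mu\,\log(e^{t\mathsf N})_{22}\right),
$$

$$
\log(e^{t\mathsf N})_{22}=\tfrac i2N_0t+\tfrac18|N_1|^2t^2+O(t^3).
$$

So the mean is $\int d\mu\,N_0$ and the variance is $\frac\hbar2\int d\mu\,|N_1|^2$.

A general $z$ equals $\gamma\cdot0$, with $\gamma_1=(1-|z|^2)^{-1/2}$ and $\gamma_2=z\gamma_1$. Conjugating by $U(\gamma)$ replaces $\mathsf N$ by $\gamma^{-1}\mathsf N\gamma$. This preserves $\det N$ and replaces $N_0$ by $N_0k_0+\operatorname{Re}(\bar N_1k)$, which proves (22).

When $N_1=0$, eq. (24) reduces to

$$
e^{-it\hat g[N]/\hbar}|z\rangle=e^{-\frac{it}\hbar\int d\mu\,N_0}\;|e^{-itN_0}z\rangle .
$$

In terms of the Fock annihilation operators $a_l(y)$, this says that

$$
\hat g[N]=\int d\mu\;N_0\Big(1+\hbar\sum_{l\geq1}l\,a_l^\dagger a_l\Big).\tag{25}
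$$

Irreducibility follows from this. Take $N_0$ to be the indicator function of $\rho\le R$, drop the constant phase, and let $R\to\infty$. The unitaries converge strongly to $V_t|z\rangle=|e^{-it}z\rangle$. By (25), the only vectors fixed by all the $V_t$ are the multiples of $|0\rangle$. A bounded operator that commutes with every $U(e^{t\mathsf N})$ therefore maps $|0\rangle$ to a multiple of itself. Every $|z\rangle$ is, up to a phase, of the form $U(e^{\mathsf N})|0\rangle$, so that operator is a scalar. This completes the proof.

Equation (25) also gives spectra. If $N$ is uniformly positive definite on its support, then it is conjugate under $\mathcal G$ to the tensor with $N_0=\sqrt{\det N}$ and $N_1=0$. Hence

$$
\min\operatorname{spec}\hat g[N]=\int d\mu\,\sqrt{\det N}.
$$

This is exactly the classical infimum of $g[N]$ over positive metrics with area form $\omega_0$. In this sense both the positivity and the unimodularity of $g$ survive quantization.

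For a bounded region $B$ of positive measure, the integrated half-trace of the metric has an equally spaced spectrum:

$$
\operatorname{spec}\int_Bd\mu\,\hat k_0=\mu(B)+\hbar\,\{0,1,2,\dots\}.
$$

Every level occurs. To see this, let $z$ equal a constant $\zeta\neq0$ on $B$ and zero elsewhere. Then $\langle z|V_t|z\rangle$ is proportional to $(1-|\zeta|^2e^{-it})^{-2\mu(B)/\hbar}$, and this contains every nonnegative power of $e^{-it}$.

The volume of $B$, on the other hand, equals $\int_B\rho\,d\mu$ in every solution. It is a multiple of the identity, unlike the spin-network volume proposed in [4].

## VII. Discussion

A theory of a connection and tensor matter cannot both have local degrees of freedom and absorb all diffeomorphisms into its Gauss law. The HM model nevertheless has the solvability for which it was proposed. It is a polynomial, generally covariant theory in four dimensions with a local degree of freedom, and its complete solutions, physical observables and physical Hilbert space can all be written down. The reason is that $|\phi|$ is a geodesic distance. The solutions supply their own polar coordinates, and in these coordinates the Gauss law is solved by quadrature.

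Our results have three limits. First, we have not classified degenerate configurations. On a closed $\Sigma$, the local solution (10) applies wherever the triad is invertible and $\phi\neq0$, but the matching across the degenerate set remains open. Second, the phase space and quantum theory refer to the boundary conditions (17). We reduce before quantizing, and we do not claim that this quantization is unique or that it agrees with a Dirac quantization. Third, the global argument uses the positivity of the internal metric, so it does not cover the $SO(2,1)$ version of the model.

The overlaps (23) and the spectra of Sec. VI give exact results against which a spinfoam or group field theory treatment of the model, as suggested in [4], could be compared.

## Appendix: Dirac analysis

The twelve primary constraints (3) were taken to be second class in [4]. Their bracket matrix is ultralocal [4, 5], and its kernel consists of the velocities $(\dot\phi,\dot A)$ that the field equations allow when $A_t=0$. We compute this kernel on the Gauss surface, at a nondegenerate point with $\phi\ne0$.

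The pullback of Gauss-law data by any map $M\to\Sigma$ solves (2). So the three directions $(\iota_ve,\iota_vF)$ lie in the kernel. Since $e$ is invertible, we can use them in exactly one way to set $\dot\phi=0$. Equations (8) then read

$$
\dot\omega=0,\qquad ds\wedge\dot w=i\,\dot b\wedge w,\qquad \operatorname{Re}(\dot w\wedge d\bar w)=0 .
$$

The first gives (11). The second then gives $\sigma=0$ and $\dot b=\chi\,ds$. The third is proportional to $\chi\,d\omega$, which vanishes by the Gauss law.

There is thus exactly one further direction. It is the residual rotation by $\chi$ combined with the Abelian transformation $\lambda=s\chi$. The bracket matrix therefore has rank eight. Every allowed velocity is a gauge transformation, so no further constraints arise.

The 24 canonical variables are subject to eight second-class and seven first-class constraints. The latter are the three Gauss constraints, the three diffeomorphism constraints and one more primary constraint. This leaves $(24-8-14)/2=1$ local degree of freedom, in agreement with (13) and (20).

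## References

[1] G. T. Horowitz, Commun. Math. Phys. **125**, 417 (1989).

[2] E. Witten, Nucl. Phys. B **311**, 46 (1988).

[3] V. Husain and K. V. Kuchař, Phys. Rev. D **42**, 4070 (1990).

[4] V. Husain and H. Mehmood, "General covariance and dynamics with a Gauss law," arXiv:2312.06079.

[5] J. F. Barbero G., B. Díaz, J. Margalef-Bentabol and E. J. S. Villaseñor, "Hidden diffeos in the Hamiltonian formulation of a background independent field theory," arXiv:2507.12184.

[6] H. Araki, Publ. RIMS Kyoto Univ. **5**, 361 (1970).

[7] A. M. Vershik, I. M. Gelfand and M. I. Graev, Russian Math. Surveys **28**(5), 87 (1973); A. M. Vershik and M. I. Graev, arXiv:0809.1387.

[8] S. Floreani, S. Jansen and S. Wagner, "Representations of the su(1,1) current algebra and probabilistic perspectives," arXiv:2402.07493.

[9] J. R. Klauder, "An affinity for affine quantum gravity," arXiv:1003.2617; "Recent results regarding affine quantum gravity," arXiv:1203.0691.

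[10] H. T. Nieh and M. L. Yan, J. Math. Phys. **23**, 373 (1982).

[11] G. de Rham, Comment. Math. Helv. **28**, 346 (1954).

[12] A. Fujiki, Sugaku Expositions **5**, 173 (1992); S. K. Donaldson, "Remarks on gauge theory, complex geometry and 4-manifold topology," in *Fields Medallists' Lectures* (World Scientific, 1997).

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VIII.10: the generator of a strongly continuous unitary group is essentially self-adjoint on any dense invariant domain on which the group is strongly differentiable.
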